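\documentclass[11pt]{article}

\usepackage{amssymb, amsmath, amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}

\title{A short proof of the density theorems for $t$-monotone curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Suk proved that if a simple family of $n$ $t$-monotone curves has at least $\epsilon n^2$ intersecting (disjoint) pairs, then it has two subfamilies of size at least $\epsilon^{c_t}n$ between which all pairs are intersecting (disjoint). We give a short, self-contained proof. Its main step is to split the curves into a lower and an upper half on each of three vertical lines. It needs no cuttings, planar separators or regularity lemma, and its only topological tool is the intermediate value theorem.
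\end{abstract}

\section{Introduction}

The \emph{intersection graph} of a family of sets in the plane records which pairs of its members meet. A dense graph on $n$ vertices need not contain a balanced complete bipartite subgraph of more than logarithmic size. For many classes of intersection graphs, and for their complements, positive density forces one of linear size. A basic example is the following result of Pach and Solymosi from 2001.

\begin{theorem}[\cite{PS}]\label{segments}
For every $\epsilon>0$ there is a $\delta>0$ with the following property. If at least $\epsilon n^2$ pairs among $n$ segments in the plane are intersecting (disjoint), then there are two sets of at least $\delta n$ of the segments between which all pairs are intersecting (disjoint).
\end{theorem}

Alon, Pach, Pinchasi, Radoi\v{c}i\'c, and Sharir \cite{APPRS} carried this over to semi-algebraic sets of bounded complexity. In 2012, Suk \cite{Suk} extended it to a class of curves that need not have any algebraic description.

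By a \emph{curve} we mean a smooth path in the plane without self-intersections, including its two endpoints. It is \emph{$t$-monotone} if its tangent is vertical at fewer than $t$ interior points. A family of curves is \emph{simple} if every two members have at most one common point, and cross properly there if that point is interior to both. In this paper we give a new proof of Suk's two density theorems.

\begin{theorem}[\cite{Suk}]\label{main1}
For every $t\geq 1$ there is a constant $c_t$ with the following property. If at least $\epsilon n^2$ pairs in a simple family $F$ of $n$ $t$-monotone curves intersect, then $F$ has disjoint subfamilies $F_1,F_2$, with at least $\epsilon^{c_t}n$ members each, such that all pairs in $F_1\times F_2$ intersect.
\end{theorem}

\begin{theorem}[\cite{Suk}]\label{main2}
For every $t\geq 1$ there is a constant $c_t$ with the following property. If at least $\epsilon n^2$ pairs in a simple family $F$ of $n$ $t$-monotone curves are disjoint, then $F$ has disjoint subfamilies $F_1,F_2$, with at least $\epsilon^{c_t}n$ members each, such that all pairs in $F_1\times F_2$ are disjoint.
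\end{theorem}

Theorem \ref{main1} also follows from earlier work of Fox, Pach, and T\'oth \cite{FPT}. We know of three proofs of Theorem \ref{main2}. Suk \cite{Suk} uses vertical decompositions of random samples to trap the endpoints of many curves in four regions, and then examines five topological cases. Fox, Pach, and Suk \cite{FPS} removed the monotonicity assumption, by a longer argument that relies on the cutting lemma and on \cite{FPT}. Recently, Suk and Zhou \cite{SZ} proved a further generalization, in which the four regions come from planar $r$-divisions, and so from Miller's cycle separator theorem \cite{Miller}. All three proofs end with the weak bipartite regularity lemma.

Our proof does not construct such regions. Instead of comparing a curve with a curve, we compare a vertical ray with an $x$-monotone piece of a curve. In Section \ref{sec:two}, we prove a Ramsey-type theorem for this simpler relation by looking at just three vertical lines. In Section \ref{sec:proof}, we observe that $8t^2$ such comparisons decide whether two curves meet, and finish by the pigeonhole principle. No result from the literature is used. For $t\geq 2$ we obtain $c_t=O(t^2\log t)$, while tracing the constants in \cite{Suk} gives $O(t^8\log^{16}t)$. We do not recover the more general theorems of \cite{FPS,SZ}, in which $t$-monotonicity plays no role.

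Several ingredients have earlier sources. Alon et al.\ \cite{APPRS} break a relation into boundedly many elementary tests, and comparing $x$-monotone curves by their endpoints and vertical order is standard (see \cite{PT}). Covering almost all pairs by repeated use of a Ramsey-type statement is a known route to regularity lemmas \cite{CS,FPS}, and the recursion in Section \ref{sec:proof} is the one used by Chernikov and Starchenko \cite{CS}. With a smaller constant, Theorem \ref{key} below can be derived from the cutting lemma, or from a theorem of Kor\'andi, Pach, and Tomon \cite{KPT} on matrices that avoid a two-row checkerboard pattern. What appears to be new is its proof by three lines, and the observation that no further geometry is needed.

\subsection{Applications to topological graphs}

We make no general position assumption. In particular, curves may share endpoints, so the proof applies directly to the edges of a simple topological graph. Suk \cite[Section 4]{Suk} deduced from Theorem \ref{main2} that such a graph with $n$ vertices, $t$-monotone edges, and no $k$ pairwise disjoint edges has at most $n(\log n)^{O_t(\log k)}$ edges. That deduction is unchanged, and we do not repeat it.

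\section{A two-color theorem for rays and arcs}\label{sec:two}

An \emph{arc} is the graph of a continuous function on a compact interval of positive length, and we use the same letter for the arc and the function. Simple families of arcs are defined as for curves: two members $f,g$ have at most one common point, and if it is interior to both, then $f-g$ changes sign there. All rays contain their starting points. Two families of sets form a \emph{homogeneous pair} if every member of the first meets every member of the second, or if no member of the first meets any member of the second.

\begin{theorem}\label{key}
Let $V$ be a finite multiset of vertical rays, all pointing in the same direction, and let $A$ be a finite simple family of arcs. Then there is a homogeneous pair $V'\subset V$, $A'\subset A$ with $|V'|\geq |V|/8$ and $|A'|\geq |A|/8$.
\end{theorem}

Simplicity enters the paper only through the next lemma. It is the familiar fact that two pseudolines cannot alternate in the pattern below, above, below (compare the ABA-free hypergraphs of Keszegh and P\'alv\"olgyi \cite{KP}).

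\begin{lemma}\label{between}
Let $f$ and $g$ be distinct members of a simple family of arcs, both defined on $[a,b]$. If $f(a)\leq g(a)$ and $f(b)\leq g(b)$, then $f(x)<g(x)$ whenever $a<x<b$.
\end{lemma}

\begin{proof}
Suppose that $f(x)\geq g(x)$. By the intermediate value theorem, $g-f$ has a zero in $[a,x]$ and a zero in $[x,b]$. It has at most one zero, so this zero is $x$, and $g-f$ is positive on both $[a,x)$ and $(x,b]$. Thus the arcs touch without crossing, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{key}]
We may assume that $V$ and $A$ are nonempty and, by reflection, that the rays point down. A single arc meets at least half of the rays or misses at least half of them, so we may also assume that $|A|>8$.

For $i=1,2,3$, let $x_i$ be the $x$-coordinate of the $\lceil i|V|/4\rceil$-th ray from the left. Then each of the intervals
$$(-\infty,x_1],\qquad [x_1,x_2],\qquad [x_2,x_3],\qquad [x_3,\infty)$$
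contains the $x$-coordinates of at least $|V|/4$ rays. If at least $|A|/8$ arcs lie strictly to the right of the line $x=x_1$, then they miss all rays of the first interval, and we are done. Likewise, we are done if at least $|A|/8$ arcs lie strictly to the left of the line $x=x_3$. Otherwise, more than $3|A|/4$ arcs are defined on all of $[x_1,x_3]$. After discarding at most one of them, we have an even number $2s\geq |A|/2$ of such arcs.

For $i=1,2,3$, sort these $2s$ arcs by their heights at $x_i$, breaking ties by a fixed ordering of $A$. Let $L_i$ consist of the lowest $s$ arcs and $U_i$ of the highest $s$. We claim that
\begin{equation}\label{cover}
L_2\subset L_1\cup L_3\qquad\text{or}\qquad U_2\subset U_1\cup U_3.
\end{equation}
If not, there are arcs $g\in U_1\cap L_2\cap U_3$ and $f\in L_1\cap U_2\cap L_3$. The middle partition then differs from the other two, so $x_1<x_2<x_3$. Now $f\leq g$ at $x_1$ and $x_3$, while $f\geq g$ at $x_2$, contrary to Lemma \ref{between}.

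By (\ref{cover}), there is a $j\in\{1,3\}$ for which one of the sets
$$L=L_2\cap L_j,\qquad U=U_2\cap U_j$$
has at least $s/2$ members. Both sets have exactly $s-|L_2\cap U_j|$ members, so $|L|=|U|\geq s/2\geq |A|/8$.

Let $I$ be the closed interval between $x_2$ and $x_j$. For $f\in L$ and $g\in U$, we have $f\leq g$ at both ends of $I$, and hence on all of $I$ by Lemma \ref{between}. Therefore a downward ray with $x$-coordinate in $I$ misses every arc of $U$ or meets every arc of $L$. There are at least $|V|/4$ such rays in $V$, so one of the two alternatives holds for at least $|V|/8$ of them. Let $V'$ consist of these rays, and let $A'$ be $U$ or $L$ accordingly.
\end{proof}

\section{Proof of Theorems \ref{main1} and \ref{main2}}\label{sec:proof}

The \emph{rays of an arc} are the four vertical rays that start at its left or right endpoint and point up or down.

\begin{lemma}\label{rays}
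Let $f$ and $g$ be distinct members of a simple family of arcs. Write $f\preceq g$ if an upward ray of $f$ meets $g$ or a downward ray of $g$ meets $f$. Then $f$ and $g$ intersect if and only if $f\preceq g$ and $g\preceq f$.
\end{lemma}

\begin{proof}
If the domains of $f$ and $g$ are disjoint, then so are the arcs, and neither relation holds. Otherwise the domains meet in an interval $[a,b]$, possibly with $a=b$. The endpoints of either domain that lie in the other domain are precisely $a$ and $b$. So $f\preceq g$ says that $f(a)\leq g(a)$ or $f(b)\leq g(b)$.

If both relations hold, then the arcs meet by the intermediate value theorem. If one of them fails, then one arc is strictly below the other at both $a$ and $b$, and the arcs are disjoint by Lemma \ref{between}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main1} and \ref{main2}]
Call a pair of distinct curves of $F$ \emph{marked} if they intersect (for Theorem \ref{main1}), or if they are disjoint (for Theorem \ref{main2}). A random bipartition separates each pair with probability $1/2$, so there is a partition $F=R\cup B$ with at least $\epsilon n^2/2$ marked pairs in $R\times B$. A \emph{box} is a set $X\times Y$ with $X\subset R$ and $Y\subset B$. Put
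$$m=8t^2,\qquad k=\lceil 64\ln(m/\epsilon)\rceil .$$

Cut each curve at its vertical tangencies, and at further points if necessary, into exactly $t$ arcs, numbered $1,\ldots,t$. Arcs taken from different curves form a simple family. A \emph{test} asks, for a pair $(\alpha,\beta)\in R\times B$, whether a specified one of the four rays of the $i$-th arc of $\alpha$ meets the $j$-th arc of $\beta$, or asks the same with $\alpha$ and $\beta$ exchanged. There are $m$ tests, and by Lemma \ref{rays} their answers determine whether $(\alpha,\beta)$ is marked.

Fix one test. By Theorem \ref{key}, every box $X\times Y$ contains a box $X'\times Y'$ of size at least $|X||Y|/64$ on which the answer is constant. Set it aside. What remains is the disjoint union of the two boxes
$$(X\setminus X')\times Y\qquad\text{and}\qquad X'\times (Y\setminus Y').$$
Starting from $R\times B$, perform $k$ rounds, in each of which this step is applied to every remaining box. Fewer than $2^k$ boxes are set aside, and the number of pairs that they leave uncovered is at most
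$$\left(1-\frac1{64}\right)^k|R||B|\leq \frac{\epsilon}{m}\cdot\frac{n^2}{4}.$$

Do this separately for each of the $m$ tests. Then choose one set-aside box for each test, in all possible ways, and intersect the chosen boxes. An intersection of boxes is a box, so we obtain at most $2^{km}$ boxes, on each of which all answers are constant. Together they cover all but at most $\epsilon n^2/4$ pairs of $R\times B$, and hence at least $\epsilon n^2/4$ marked pairs. So one of them, say $F_1\times F_2$, contains at least $2^{-km}\epsilon n^2/4$ marked pairs. As the answers are constant on it, all of its pairs are marked. Since $|F_1|,|F_2|\leq n$, we have
$$|F_1|,|F_2|\geq 2^{-km}\,\frac{\epsilon}{4}\,n.$$

Finally, $\epsilon n^2\leq\binom n2$ gives $\epsilon\leq 1/2$. Hence $\epsilon/4\geq\epsilon^3$ and $k\leq (64\ln m+46)\log_2(1/\epsilon)$, and both theorems hold with $c_t=m(64\ln m+46)+3$.
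\end{proof}

\section{Concluding Remarks}

Smoothness was used only to cut the curves into arcs. The proof therefore applies to every simple family of paths made of at most $t$ arcs each.

Suk's two-color theorem \cite[Theorem 2.1]{Suk} follows as well. Let $R$ and $B$ be disjoint families of $t$-monotone curves whose union is simple. Applying Theorem \ref{key} to the $m=8t^2$ tests in succession gives a homogeneous pair $R'\subset R$, $B'\subset B$ with $|R'|\geq 8^{-m}|R|$ and $|B'|\geq 8^{-m}|B|$. For this statement, unlike the density theorems, the argument in \cite{Suk} has the better dependence on $t$.

We end with two questions suggested by the proof.

\begin{problem}
What is the largest constant that can replace $1/8$ in Theorem \ref{key}?
\end{problem}

\begin{problem}
Can a similar halving argument, without cuttings or separators, prove the theorem of Fox, Pach, and Suk \cite{FPS} for simple families of arbitrary curves?
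\end{problem}

\end{document}
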